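\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\begin{center}
{\bf\Large A short proof of an exponential bound on backward clusters for hard spheres at low density}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{2cm}
\noindent
{\bf Abstract.}
Pulvirenti and Simonella proved that, for $N$ hard spheres of diameter $\eps=N^{-1/2}$ at equilibrium, the cardinality of the backward cluster of a tagged sphere has a stretched exponential tail at every time, uniformly in $N$. We give a short proof, based on Liouville's theorem, the volume of a cylinder and Jensen's inequality. It also gives more: the tail is exponential, and the mean cardinality at time $t$ is at most $e^{\lambda t}-1$, with $\lambda$ proportional to the square root of the temperature.

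\vspace{0.5cm}\noindent
{\bf Keywords.} Backward cluster; hard spheres; Boltzmann--Grad scaling; exponential moment.
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}\label{sec:intro}

The state of a particle in a gas depends on the particles it has met, on those which they had met before, and so on. These particles form its backward cluster. The kinetic description of a dilute gas relies on such clusters being small compared with the whole system, so that two given particles are unlikely to have a common past.

Aoki, Pulvirenti, Simonella and Tsuji \cite{Aoki} showed that the mean size of the cluster grows exponentially in time at the level of the homogeneous Boltzmann equation, and they observed the same growth in simulations of hard spheres. For the particle system, estimates of Lanford's type \cite{Lanford} control the cluster directly for short times only. Arbitrary times were reached by Pulvirenti and Simonella \cite[Theorem 2.1]{PS}. Their theorem says that at equilibrium, for each $t>0$, there are $C>0$ and $k_0$, independent of $N$, such that
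\begin{equation}\label{eq:PS}
\PP^N_{eq}\big(|BC(1)|=k\big)\le Ct\,\exp\Big(-\tfrac14\,k^{\frac1{Ct}}\Big)\qquad\text{for }k>k_0\;,
\end{equation}
and that the mean size is bounded on bounded time intervals, uniformly in $N$. (The notation is recalled below.) Their bound on the mean is $O(e^{C't\log t})$, and they expect the true growth to be exponential.

The proof in \cite{PS}, which is the only earlier one we know of, has two stages. First, the history of the cluster is parametrized by a collision tree, creation times, impact vectors and velocities, and the resulting integrals are estimated. Then $[0,t]$ is cut into short slices, each with its own cutoff on the number of new particles, and one sums over the first slice in which the cutoff is exceeded. The second stage is akin to the pruning of collision trees introduced by Bodineau, Gallagher and Saint-Raymond \cite{BGS}; see also \cite{Fou}.

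Here the second stage is replaced by one application of Jensen's inequality, with no slices and no cutoffs. The first is reduced to a one-step recursion for Gaussian volumes, with no trees, impact parameters or Jacobians. We obtain \eqref{eq:PS} together with the expected exponential upper bound on the mean. The results are stated in Section \ref{sec:MR}, motivated in Section \ref{subsec:heur} and proved in Section \ref{sec:proof}.

\subsection{Hard spheres and backward clusters}\label{subsec:def}

The setting is that of \cite{PS}. There are $N$ spheres of diameter $\eps$ on the torus $\TT^3=[0,2\pi)^3$, in the Boltzmann--Grad scaling
\begin{equation}\label{eq:BG}
\eps^2N=1\;.
\end{equation}
For $j\le N$ we write $Z_j=(z_1,\dots,z_j)$, with $z_i=(x_i,v_i)\in\TT^3\times\R^3$, and
\[
\MM_j=\big\{Z_j:\ |x_i-x_l|>\eps\ \text{ for }i\ne l\big\}\;,\qquad H(Z_j)=\frac12\sum_{i=1}^jv_i^2\;.
\]
Let $\Phi_j^s$ be the flow of $j$ spheres moving freely between elastic collisions. We use the classical existence theorem for this flow (\cite{Alexander}; see also \cite[Chapter 4]{CIP}). Outside a Lebesgue null set of $\MM_j$, the trajectory is defined for all times and has finitely many collisions in each bounded interval, all of them binary. The flow is reversible, and it preserves $H$ and the Lebesgue measure (Liouville's theorem). We may also assume that no two collisions are simultaneous.\footnote{Configurations with two pairs in contact have codimension two, so those leading to them by free motion form a null set. A trajectory with simultaneous collisions visits this null set at a rational time.}

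The initial configuration has a probability density $W_0^N$ on $\MM_N$, invariant under permutations of the labels. We write $\PP^N$ and $\E^N$ for probability and expectation, and $f^N_j(t)$ for the density of the first $j$ particles at time $t$.

Fix $t>0$ and follow the trajectory from time $t$ down to time $0$. At the start, only particle $1$ is marked. Whenever an unmarked particle collides with a marked one, it becomes marked; such a collision is called a \emph{creation}. The \emph{backward cluster} $BC(1)=(i_1,i_2,\dots)$ at time $t$ lists the particles marked in this way, in order of creation. It does not include particle $1$. Its mean cardinality is denoted by
\[
S^N(t)=\E^N\big(|BC(1)|\big)\;.
\]

\section{Main results}\label{sec:MR}

The subscript $eq$ refers to the Gibbs measure at inverse temperature $\beta>0$,
\[
W^N_{eq}(Z_N)={\mathcal Z}_N^{-1}\,e^{-\beta H(Z_N)}\;,\qquad Z_N\in\MM_N\;,
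\]
where ${\mathcal Z}_N$ normalizes. It is invariant under the flow.

\begin{thm}\label{thm}
There is an absolute constant $c>0$ such that, with $\lambda=c/\sqrt\beta$, the backward cluster at time $t$ satisfies
\begin{equation}\label{eq:main}
\E^N_{eq}\Big[\exp\big(e^{-\lambda t}\,|BC(1)|\big)\Big]\le 2-e^{-\lambda t}
\end{equation}
for all $N$ and all $t>0$. Consequently, for every $k\ge0$,
\begin{equation}\label{eq:tail}
\PP^N_{eq}\big(|BC(1)|\ge k\big)\le2\exp\big(-k\,e^{-\lambda t}\big)\;,\qquad\text{and}\qquad S^N_{eq}(t)\le e^{\lambda t}-1\;.
\end{equation}
\end{thm}

This contains Theorem 2.1 of \cite{PS}. Indeed, take $k_0=\lceil e^{2\lambda t}\rceil$ and any $C\ge2/t$. For $k>k_0$ we have $ke^{-\lambda t}\ge\sqrt k\ge k^{1/(Ct)}$, so that \eqref{eq:tail} implies \eqref{eq:PS}. The bound on $S^N_{eq}$ is the upper bound anticipated in \cite[Section 2.1]{PS}, and $\lambda$ depends on $\beta$ in the way predicted in \cite{Aoki}. Lower bounds are not considered here.

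As in \cite[Corollary 2.2]{PS}, the proof uses equilibrium only through a bound on the marginals.

\begin{cor}\label{cor}
Suppose that, for some $A,\beta,T>0$,
\begin{equation}\label{eq:bound}
f^N_j(t)\le A^j\,e^{-\beta H}\qquad\text{for all }1\le j\le N\;,\ t\in[0,T]\;.
\end{equation}
Then \eqref{eq:main} and \eqref{eq:tail}, hence also \eqref{eq:PS}, hold under $\PP^N$ for $0<t\le T$, with $\lambda=c'A^2\beta^{-7/2}$ and $c'$ an absolute constant.
\end{cor}

The Gibbs measure satisfies \eqref{eq:bound} for all $T$, with $A=(\beta/2\pi)^{3/2}$. This standard fact is checked in the Appendix.

\subsection{A heuristic argument}\label{subsec:heur}

This subsection is motivation only. Let $K(s)$ be the number of creations found after going back for a time $s$. An estimate of Lanford's type bounds the probability that $K(s)=n$ by $(Cs)^n$, which says nothing when $s$ is large. As pointed out in \cite{PS}, what has been lost is the probability that the cluster has \emph{no other} creations. This should be a damping factor of the form $\exp(-\lambda\int_0^sK)$, but it is hard to extract from the deterministic dynamics.

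Instead of extracting this factor, we put it into the observable. A creation at time $u$ then carries the weight $e^{-\lambda(s-u)}$, and $(Cs)^n$ becomes $(C/\lambda)^n$, whatever the value of $s$. Thus, for $\lambda$ large, $K(s)-\lambda\int_0^sK$ has an exponential moment bounded uniformly in $s$. This is a random version of the inequality $K(s)\le O(1)+\lambda\int_0^sK$, and Gronwall's argument leads to $K(t)=O(e^{\lambda t})$.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We assume only \eqref{eq:bound} and fix $t\in(0,T]$, so that the theorem and the corollary are proved together. Section \ref{subsec:int} bounds the law of the creation times, and Section \ref{subsec:est} deduces \eqref{eq:main}.

It is convenient to reverse time. For $s\in[0,t]$ put
\[
y_i(s)=\big(x_i(t-s),-v_i(t-s)\big)\;,\qquad Y_j(s)=\big(y_1(s),\dots,y_j(s)\big)\;.
\]
Then $Y_N(s)$ is a hard-sphere trajectory, and by \eqref{eq:bound} the density of $Y_j(s)$ is at most $A^je^{-\beta H}$. Let $s_1<s_2<\cdots$ be the creation times in the variable $s$, and let $K(s)$ be the number of those in $[0,s]$. In particular $K(t)=|BC(1)|$. The indicator of an event $F$ is written $\chi_F$.

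\subsection{Integrals over creation times}\label{subsec:int}

The following lemma is a weighted form of Lanford's a priori estimate, and takes the place of Section 3.1 of \cite{PS}. The idea of stopping the cluster at an intermediate time, and using the bound on the marginals there, is taken from \cite{BGS,PS}. The two tools in the proof are classical: Boltzmann's collision cylinders (applied to real trajectories, for instance, in \cite{BGSS}), and giving up a fraction of the Gaussian weight at each step (see \cite{CIP,GSRT}).

\begin{lem}\label{lem}
There is a constant $C_1$, equal to an absolute constant times $A^2\beta^{-7/2}$, such that for all $s\in(0,t]$, $n\ge0$ and continuous $\varphi:[0,s]\to[0,\infty)$,
\begin{equation}\label{eq:lem}
\E^N\Big[\chi_{\{K(s)=n\}}\prod_{j=1}^n\varphi(s_j)\Big]\le\Big(C_1\int_0^s\varphi(u)\,du\Big)^n\;.
\end{equation}
\end{lem}

\begin{proof}
We may assume $1\le n<N$. Let $F$ be the event that $K(s)=n$ and $(i_1,\dots,i_n)=(2,\dots,n+1)$. We shall show that $F$ confines $Y_{n+1}(s)$ to sets of small Gaussian volume.

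\medskip\noindent
{\em Step 1: adding one particle.} For $\delta>0$, $j\le n$ and $Z_j\in\MM_j$, let $\CC(Z_j)$ be the set of $z=(x,v)$ such that $(Z_j,z)\in\MM_{j+1}$ and
\[
|x-x_i+u(v-v_i)|=\eps\qquad\text{for some }i\le j\text{ and }u\in[0,\delta]\;.
\]
Given $i$ and $v$, the point $x$ lies in the region swept by a ball of radius $\eps$ moving a distance $\delta|v-v_i|$ from $x_i$, and outside the initial ball. This region has volume $\pi\eps^2\delta|v-v_i|$ in $\R^3$, and at most that on the torus. By Cauchy--Schwarz,
\[
\int_{\R^3}|v-v_i|\,e^{-\frac\beta4v^2}dv\le\Big(\frac{4\pi}\beta\Big)^{3/2}\Big(\frac6\beta+v_i^2\Big)^{1/2}\;.
\]
Hence, with $\gamma=\pi(4\pi/\beta)^{3/2}(6/\beta)^{1/2}$,
\begin{equation}\label{eq:cyl}
\int_{\CC(Z_j)}e^{-\frac\beta4v^2}dz\le\gamma\,\eps^2\delta\sum_{i=1}^j\Big(1+\frac\beta4v_i^2\Big)\le\gamma\,n\,\eps^2\delta\;e^{\frac\beta{2n}H(Z_j)}\;.
\end{equation}

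\medskip\noindent
{\em Step 2: iteration.} Take $\delta=s/m$, with $m$ an integer. Let $\sigma=(\sigma_1<\dots<\sigma_n)$ be points of the grid $\{0,\delta,\dots,(m-1)\delta\}$, and set $\sigma_{n+1}=s$. Define sets $D_j^\sigma\subset\MM_j$ by $D_1^\sigma=\MM_1$ and
\[
D_{j+1}^\sigma=\Phi_{j+1}^{\sigma_{j+1}-\sigma_j}\Big(\big\{(Z_j,z):\ Z_j\in D_j^\sigma\,,\ z\in\CC(Z_j)\big\}\Big)\;,\qquad j=1,\dots,n\;.
\]
Consider their Gaussian volumes
\[
J_j=\int_{D_j^\sigma}e^{-\beta_jH}\,dZ_j\;,\qquad\beta_j=\frac\beta2+(j-1)\frac\beta{2n}\;,
\]
and note that $J_1=(2\pi)^3(4\pi/\beta)^{3/2}$. The flow preserves $H$ and the Lebesgue measure, and $\beta_{j+1}\ge\beta/2$. Therefore, by \eqref{eq:cyl},
\[
J_{j+1}\le\int_{D_j^\sigma}dZ_j\;e^{-\beta_{j+1}H(Z_j)}\int_{\CC(Z_j)}e^{-\frac\beta4v^2}dz\le\gamma\,n\,\eps^2\delta\;J_j\;.
\]
Since $\beta_{n+1}=\beta$, the bound on the density of $Y_{n+1}(s)$ gives
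\begin{equation}\label{eq:D}
\PP^N\big(Y_{n+1}(s)\in D_{n+1}^\sigma\big)\le A^{n+1}J_{n+1}\le AJ_1\,(A\gamma\,n\,\eps^2\delta)^n\;.
\end{equation}

\medskip\noindent
{\em Step 3: the true trajectory.} Each $Y_j(u)$ has a density. So, almost surely, at all times $u\in[0,s]$ that are rational multiples of $s$, no collision occurs and no $Y_j(u)$ lies in the exceptional set of $\Phi_j$. Fix such a trajectory in $F$. For all large $m$, each cell of the grid contains at most one collision of the whole system. Let $\sigma_j$ be the left endpoint of the cell containing $s_j$, so that
\[
\sigma_1<s_1<\sigma_2<\dots<\sigma_n<s_n<\sigma_{n+1}=s\;.
\]
All particles move freely during $[\sigma_j,s_j)$, and at time $s_j$ particle $j+1$ hits one of $1,\dots,j$. Hence
\[
y_{j+1}(\sigma_j)\in\CC\big(Y_j(\sigma_j)\big)\;.
\]
Moreover there is no creation in $(s_j,\sigma_{j+1}]$. Throughout $[\sigma_j,\sigma_{j+1}]$, the particles $1,\dots,j+1$ thus collide only among themselves, and
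\[
Y_{j+1}(\sigma_{j+1})=\Phi_{j+1}^{\sigma_{j+1}-\sigma_j}\big(Y_{j+1}(\sigma_j)\big)\;.
\]
By induction $Y_j(\sigma_j)\in D_j^\sigma$ for all $j\le n+1$. As $\varphi$ is continuous and nonnegative, we conclude that almost surely
\[
\chi_F\prod_{j=1}^n\varphi(s_j)\le\liminf_{m\to\infty}\ \sum_\sigma\chi_{\{Y_{n+1}(s)\in D^\sigma_{n+1}\}}\prod_{j=1}^n\varphi(\sigma_j)\;,
\]
where the sum runs over all increasing $n$-tuples of grid points. Now
\[
\sum_\sigma\delta^n\prod_{j=1}^n\varphi(\sigma_j)\le\frac1{n!}\Big(\delta\sum_{l=0}^{m-1}\varphi(l\delta)\Big)^n\ \xrightarrow[m\to\infty]{}\ \frac1{n!}\Big(\int_0^s\varphi\Big)^n\;,
\]
so Fatou's lemma, \eqref{eq:D} and $n^n/n!\le e^n$ yield
\[
\E^N\Big[\chi_F\prod_{j=1}^n\varphi(s_j)\Big]\le AJ_1\Big(eA\gamma\,\eps^2\int_0^s\varphi\Big)^n\;.
\]
By symmetry, the left side of \eqref{eq:lem} is this expectation times $(N-1)\cdots(N-n)$, a factor which is at most $\eps^{-2n}$ by \eqref{eq:BG}. Finally $AJ_1\ge\int f_1^N=1$, so \eqref{eq:lem} holds with $C_1=eA^2J_1\gamma$.
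\end{proof}

\subsection{Exponential moment of $|BC(1)|$}\label{subsec:est}

Set $\lambda=2eC_1$ and
\[
X(s)=K(s)-\lambda\int_0^sK(u)\,du=\sum_{j=1}^{K(s)}\big(1-\lambda(s-s_j)\big)\;.
\]
The quantity $e^{X(s)}$ is modelled on the exponential martingale of a linear birth process, but no martingale or Markov property will be used. Apply Lemma \ref{lem} with $\varphi(u)=e^{1-\lambda(s-u)}$, for which $C_1\int_0^s\varphi=\frac12(1-e^{-\lambda s})$, and sum over $n$:
\begin{equation}\label{eq:X}
\E^N\big[e^{X(s)}\big]\le\sum_{n\ge0}\Big(\frac{1-e^{-\lambda s}}2\Big)^n\le1+(1-e^{-\lambda t})\sum_{n\ge1}2^{-n}=2-e^{-\lambda t}\;,\qquad 0<s\le t\;.
\end{equation}

The function $s\mapsto e^{-\lambda s}\int_0^sK$ is continuous and piecewise smooth, with derivative $e^{-\lambda s}X(s)$. Therefore
\[
e^{-\lambda t}K(t)=e^{-\lambda t}X(t)+\lambda e^{-\lambda t}\int_0^tK(u)\,du=e^{-\lambda t}X(t)+\int_0^t\lambda e^{-\lambda s}X(s)\,ds\;.
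\]
The right side is an average of values of $X$, because $e^{-\lambda t}+\int_0^t\lambda e^{-\lambda s}ds=1$. By Jensen's inequality and \eqref{eq:X},
\[
\E^N\Big[\exp\big(e^{-\lambda t}K(t)\big)\Big]\le e^{-\lambda t}\,\E^N\big[e^{X(t)}\big]+\int_0^t\lambda e^{-\lambda s}\,\E^N\big[e^{X(s)}\big]\,ds\le2-e^{-\lambda t}\;.
\]
This is \eqref{eq:main}. The two bounds in \eqref{eq:tail} follow from Markov's inequality and from $1+x\le e^x$, respectively. Corollary \ref{cor} is proved. At equilibrium $A=(\beta/2\pi)^{3/2}$, so $\lambda$ is an absolute constant times $\beta^{-1/2}$, which proves Theorem \ref{thm}. \qed

\subsection*{Appendix: Proof of \eqref{eq:bound} at equilibrium}

Let $Q_j$ be the volume of the set of admissible positions of $j$ spheres of diameter $\eps$, with $Q_0=1$. Then ${\mathcal Z}_N=(2\pi/\beta)^{3N/2}Q_N$. Since $N\eps^3=\eps\le1$, integrating over the last position gives
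\[
Q_{j+1}\ge\Big((2\pi)^3-\frac43\pi j\eps^3\Big)Q_j\ge Q_j\;,\qquad 0\le j<N\;.
\]
The marginals do not depend on time. Dropping the exclusion between the first $j$ spheres and the others, we get
\[
f^N_{j,eq}\le\Big(\frac\beta{2\pi}\Big)^{3j/2}\,\frac{Q_{N-j}}{Q_N}\,e^{-\beta H}\le\Big(\frac\beta{2\pi}\Big)^{3j/2}e^{-\beta H}\;.
\]

\end{document}
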